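\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title{A short proof of diffusive mixing on the giant component of the random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a Poisson process of unit intensity on the $d$-dimensional torus of volume $n$, where $d\ge2$, and join points at distance at most $r$, where $r$ stays in a compact interval of supercritical radii. Haaland and \v{S}arkovi\'c proved that, with high probability, the simple random walk on the giant component and its lazy version both mix in time of order $n^{2/d}$. We give a short proof of their theorem and of the matching statement for the relaxation time. The proof does not use isoperimetry. It carries a Sobolev inequality from the grid to the giant component by H\"older's inequality, which only requires a bound on the spatial average of one local random variable. The lazy and the non-lazy walk are treated together.
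\end{abstract}

\section{Introduction}

This paper gives a new proof of the order of the mixing time on a supercritical random geometric graph. We first describe the model.

\begin{definition}[Random geometric graph]
Let $d\ge2$ and $N=n^{1/d}$. The vertices of the graph $G$ are the points of a Poisson process of intensity $1$ on the torus $\R^d/N\Z^d$. Two vertices are adjacent if their Euclidean distance is at most $r=r(n)$. The same construction in $\R^d$ gives a graph $G_\infty$.
\end{definition}

Let $r_g$ be the critical radius for $G_\infty$ to have an unbounded component. It is also the threshold above which the largest component $L_1(G)$ of $G$, called the giant, has order $n$ vertices (see \cite{Penrose}).

\begin{definition}[Mixing and relaxation times]
Let $P$ be the transition matrix of an irreducible chain on a finite set, reversible with respect to $\pi$. Its mixing time is
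\[
\tmix=\min\Big\{t\ge0:\ \max_x\ \tfrac12\sum_y|P^t(x,y)-\pi(y)|\le\tfrac14\Big\}.
\]
Its absolute relaxation time $\trel$ is the maximum of $1/(1-|\lambda|)$ over the eigenvalues $\lambda\neq1$ of $P$.
\end{definition}

``With high probability'' means with probability tending to $1$ as $n\to\infty$. We prove the following two results of Haaland and \v{S}arkovi\'c \cite{HS}, the first of which is their main theorem.

\begin{theorem}\label{thm:mix}
Let $d\ge2$ and $r_g<r_{\min}\le r_{\max}$. There are constants $c,C>0$ such that, for any sequence $r(n)\in[r_{\min},r_{\max}]$, with high probability both the simple and the lazy simple random walk on $L_1(G)$ have
\[
cn^{2/d}\le\tmix\le Cn^{2/d}.
\]
\end{theorem}

\begin{proposition}\label{prop:rel}
Theorem~\ref{thm:mix} also holds with $\trel$ in place of $\tmix$.
\end{proposition}

Kiwi, Martinez and Mitsche \cite{KMM} independently obtained these orders for the continuous-time walk in a cube, and they also allow $r$ to grow with $n$. Both \cite{HS} and \cite{KMM} go through an isoperimetric inequality for large subsets of the giant, as does the recent work of Mitsche and Scali \cite{MS} on long-range percolation. The argument below bypasses that inequality and does not reprove it.

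\section{Proof overview and preliminary results}

From now on $P$ is the transition matrix of either of the two walks on $L_1(G)$, and $\pi$ is its invariant distribution, which is proportional to the degree. Write $\|f\|_{a,\pi}$ for the norm in $L^a(\pi)$. We work with the amount by which one step of the walk decreases the squared $L^2$ norm,
\begin{equation}\label{eq:D}
\D(f)=\|f\|_{2,\pi}^2-\|Pf\|_{2,\pi}^2=\sum_{x,y}\pi(x)P(x,y)\big(f(y)-Pf(x)\big)^2 .
\end{equation}
The upper bounds follow in a few lines from the next inequality, in which all that matters about the exponent $\rho$ is that it exceeds $2$.

\begin{proposition}\label{prop:sobolev}
Let $\rho=\frac{4d-1}{2d-1}$. Under the assumptions of Theorem~\ref{thm:mix} there is a constant $C$ such that, with high probability, every $f:L_1(G)\to\R$ with $\pi$-mean zero satisfies
\[
\|f\|_{\rho,\pi}^2\le CN^2\,\D(f).
\]
\end{proposition}

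We prove this in Section~\ref{sec:sobolev}. To each site $z$ of a grid we attach a radius $R_z$ at which the giant is well connected around $z$, and a weight $w_z$ which measures the size of that neighbourhood. Evaluating $f$ at a vertex near each site gives a function on the grid, whose gradient is controlled by $\D(f)$ up to the weights. The Sobolev inequality on the grid holds from an exponent $p<2$ to an exponent $q>2$. This leaves room on both sides to remove the weights by H\"older's inequality. So we only need the average of $w_z^{4d}$ to be bounded, and Chebyshev's inequality gives that.

In comparison, the proof in \cite{HS}, which builds on Pete \cite{Pete}, has to control exponentially many subsets of the giant. It uses domination by site percolation, counting of lattice animals, connectivity of boundaries on the torus, large deviations for edge counts and a surgery on the Poisson process. It then applies the evolving set bound, and two further comparison theorems to remove laziness. None of these tools is needed here. In particular, $\D(f)$ controls the increments of $f$ along walks of even length whether or not the chain is lazy.

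Several ideas are borrowed. Armstrong and Dario \cite[Section~3]{AD} prove a Sobolev inequality on Bernoulli percolation clusters by coarsening functions over good cubes of varying sizes. That is the closest precedent for our approach; see also \cite{AV} for quantitative homogenisation of the Poisson model. Giving up part of a Sobolev exponent in exchange for moment conditions is familiar from the random conductance model \cite{ADS}. Our good boxes express the usual existence and local uniqueness conditions, and Claim~\ref{claim:square} is a standard kind of multiscale renormalisation (see for instance \cite{DRS}). The step from Proposition~\ref{prop:sobolev} to mixing, including the use of $\D$, is Nash's argument in the form given by Diaconis and Saloff-Coste \cite{DSC}. Mathieu and Remy \cite{MaRe} used Nash inequalities on percolation clusters, deriving them from isoperimetry. As in \cite{HS}, periodicity is ruled out by triangles, and the lower bound uses a distance as test function, following Benjamini and Mossel \cite{BM}.

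Notation: Unless we say otherwise, distances $|x-y|$ and diameters are taken in the $\ell_\infty$ metric, and $Q(z,k)=\{y:|y-z|\le k\}$. We write $a\lesssim b$ if $a\le Cb$ for all large $n$, with $C$ depending only on $d$, $r_{\min}$ and $r_{\max}$, and $a\asymp b$ if $a\lesssim b\lesssim a$. An \emph{even walk} is a walk in the graph with an even number of steps, possibly zero. It may repeat vertices.

We close this section with two known facts. The first is the percolation estimate on which \cite{HS} also rests. We need only this qualitative part of it.

\begin{lemma}[{Penrose and Pisztora \cite[Theorem~2]{PP}; see also \cite[Chapter~10]{Penrose}}]\label{lem:PP}
Fix $d\ge2$, $r>r_g$ and $\delta>0$. With probability tending to $1$ as $s\to\infty$, the subgraph of $G_\infty$ induced by a cube of side $s$ has at most one component of diameter at least $\delta s$.
\end{lemma}

The second is a Sobolev inequality on the discrete torus $\Z_m^d$, proved in Appendix~\ref{app:grid}. For $g:\Z_m^d\to\R$ let $\bar g$ be its average, let $\|g\|_a=(m^{-d}\sum_z|g(z)|^a)^{1/a}$, and let $\nabla g(z)$ be the maximum of $|g(z)-g(z')|$ over the neighbours $z'$ of $z$.

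\begin{lemma}\label{lem:grid}
Let $m$ be a power of two, $\frac1p=\frac12+\frac1{4d}$ and $\frac1q=\frac12-\frac1{4d}$. Every $g:\Z_m^d\to\R$ satisfies
\[
\|g\|_q\le\sqrt m\,\|g\|_p\qquad\text{and}\qquad\|g-\bar g\|_q\le3dm\,\|\nabla g\|_p .
\]
\end{lemma}

\section{Sobolev bound for the giant component}\label{sec:sobolev}

Let $k_0=\max(1,r_{\max})$, and call the numbers $k_0,2k_0,4k_0,\dots$ \emph{scales}.

\begin{definition}[Good boxes]
In $G$ or $G_\infty$, let $V_k$ be the set of vertices whose component has diameter at least $k$. For a scale $k$, the box $Q(z,k)$ is \emph{good} if
\begin{itemize}
\item[(G1)] $Q(z,k)$ contains a vertex of $V_{2k}$, and
\item[(G2)] any two vertices of $V_k\cap Q(z,2k)$ are joined by an even walk inside $Q(z,4k)$.
\end{itemize}
Otherwise it is \emph{bad}. Let $b_r(k)$ be the probability that $Q(0,k)$ is bad in $G_\infty$.
\end{definition}

Stopping a path when it first leaves $Q(x,k)$ shows that $x\in V_k$ if and only if the component of $x$ in the subgraph induced by $Q(x,k+r)$ has diameter at least $k$. Hence the points in $Q(z,4k)$ determine whether $Q(z,k)$ is good.

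The next two claims show that $b_r(k)$ decays quickly, uniformly in $r\in[r_{\min},r_{\max}]$.

\begin{claim}\label{claim:seed}
For fixed $r$ we have $b_r(k)\to0$ as $k\to\infty$. For fixed $k$, the function $r\mapsto b_r(k)$ is continuous.
\end{claim}

\begin{proof}
We use the Harris--FKG inequality and the ergodicity of the Poisson process \cite[Chapter~2]{MeRo}. Fix a Euclidean ball of diameter $r$. The events that it meets an unbounded component and that it contains at least three vertices are increasing and have positive probability. So an unbounded component contains a triangle with positive probability, and by ergodicity almost surely.

Thus, with probability tending to $1$, the box $Q(0,k)$ contains a triangle of an unbounded component, which gives (G1). By Lemma~\ref{lem:PP} we may also assume that the subgraph induced by $Q(0,4k)$ has only one component of diameter at least $k$. This component contains all of $V_k\cap Q(0,2k)$, including the triangle. In a connected graph with a triangle any two vertices are joined by an even walk, which gives (G2).

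Almost surely no two points of $Q(0,4k)$ are at Euclidean distance exactly $r$, so the graph on these points is unchanged by a small enough change of $r$. Continuity follows by dominated convergence.
\end{proof}

\begin{claim}\label{claim:square}
For every scale $k$ we have $b_r(64k)\le M\,b_r(k)^2$, where $M=385^{2d}$.
\end{claim}

\begin{proof}
Let $K=64k$ and $\Gamma=k\Z^d\cap Q(0,3K)$, so that $|\Gamma|^2=M$. Call $y\in\Gamma$ bad if $Q(y,k)$ is bad. Two sites at distance at least $8k$ are bad independently. So outside an event of probability at most $Mb_r(k)^2$, there is $y_*\in\Gamma$ such that $\Gamma'=\Gamma\setminus Q(y_*,7k)$ has no bad site. We show that $Q(0,K)$ is then good.

The set $\Gamma'$ is connected in the grid $k\Z^d$. Indeed, it is the union of those slices $\{y\in\Gamma:y_i=a\}$ which miss $Q(y_*,7k)$. There are such slices in each of the $d\ge2$ directions, and slices in different directions intersect. Let
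\[
S=V_k\cap\bigcup_{y\in\Gamma'}Q(y,k).
\]
Each box in this union meets $S$ by (G1), and $Q(y',k)\subset Q(y,2k)$ for neighbouring sites $y,y'$. Applying (G2) along paths in $\Gamma'$, we see that any two vertices of $S$ are joined by an even walk inside $Q(0,4K)$.

Since $\Gamma'$ contains two corners of $\Gamma$, the diameter of $S$ is at least $6K-2k$, and so $S\subset V_{2K}$. Since $\Gamma'$ contains one of the sites $(\pm K/2,0,\dots,0)$, the set $S$ meets $Q(0,K)$. This proves (G1).

For (G2) it suffices to join each $x\in V_K\cap Q(0,2K)$ to $S$ by an even walk inside $Q(0,3K)$. Follow a path from $x$ until it first reaches distance at least $K/2$ from $x$, and drop the last step if the length is odd. This is an even walk inside $Q(0,3K)$ whose ends are at distance at least $K/2-r>16k$. So one of its ends lies outside $Q(y_*,8k)$, and that end belongs to $S$. If that end is $x$ itself, the walk of length zero will do.
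\end{proof}

\begin{lemma}\label{lem:decay}
There is $c>0$ such that $b_r(k)\le2\exp(-ck^{1/6})$ for all scales $k$ and all $r\in[r_{\min},r_{\max}]$.
\end{lemma}

\begin{proof}
By compactness it suffices to prove this for $r$ in a neighbourhood of a given radius. Claim~\ref{claim:seed} provides such a neighbourhood and a scale $L$ for which $Mb_r(k)\le\frac12$ at the six scales $k=L,2L,\dots,32L$. For these $k$, Claim~\ref{claim:square} gives $Mb_r(64^jk)\le2^{-2^j}$ for all $j\ge0$. Hence $b_r(k)\le2^{-(k/(32L))^{1/6}}$ at every scale $k\ge L$. The factor $2$ covers the smaller scales.
\end{proof}

We now return to the torus. Let $m$ be the power of two with $N\le m<2N$, and let $T\cong\Z_m^d$ be the grid of spacing $N/m\in(\frac12,1]$ in the torus. It has $m^d\asymp n$ sites. The next proposition contains everything we use about the random graph.

\begin{proposition}\label{prop:radii}
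Write $H=L_1(G)$. There is a constant $C_0$ such that, with high probability, there are radii $R_z\in[k_0,\sqrt N]$, $z\in T$, with the following properties.
\begin{enumerate}
\item[(i)] $Q(z,R_z)$ contains a vertex $x_z$ of $H$.
\item[(ii)] Any two vertices of $H\cap Q(z,2R_z)$ are joined by an even walk inside $Q(z,4R_z)$.
\item[(iii)] If $\nu_z$ is the number of vertices of $G$ in $Q(z,4R_z)$ and $w_z=R_z^{d+1}\nu_z^2$, then $\|w\|_{4d}\le C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell$ be the largest scale not exceeding $\sqrt N$. For large $n$ the box $Q(z,8\ell)$ is isometric to a box in $\R^d$, so Lemma~\ref{lem:decay} applies on the torus at all scales up to $\ell$. Let $R_z$ be twice the largest scale $k\le\ell$ at which $Q(z,k)$ is bad, and let $R_z=k_0$ if there is no such scale.

The number $Y_k$ of vertices in $Q(z,4k)$ is Poisson with mean $(8k)^d$, so each of its moments is bounded by a polynomial in $k$. Also $\pr{R_z=k}\le b_r(k/2)$ for $k>k_0$. Summing over scales and using Cauchy--Schwarz and Lemma~\ref{lem:decay}, we get
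\[
\E{w_z^{8d}}\le\sum_{k\le2\ell}k^{8d(d+1)}\,\E{Y_k^{32d}}^{1/2}\,\pr{R_z=k}^{1/2}\lesssim1 .
\]
Moreover, $w_z$ depends only on the points in $Q(z,8\ell)$. So $m^{-d}\sum_zw_z^{4d}$ has mean $\lesssim1$ and variance $\lesssim\ell^d/m^d\to0$. Chebyshev's inequality gives (iii).

By Lemma~\ref{lem:decay} and a union bound, with high probability $Q(z,\ell)$ is good for all $z\in T$. Then $R_z\le\ell$, and $Q(z,k)$ is good at every scale $k\in[R_z,\ell]$. Applying (G1) and (G2) at scale $\ell$ along paths in $T$ shows that $V_\ell$ is a single component. We claim that
\begin{equation}\label{eq:chain}
V_k\cap Q(z,2k)\subset V_\ell\qquad\text{for every scale }k\in[R_z,\ell].
\end{equation}
This is trivial for $k=\ell$. If it holds for $2k$, then the vertex given by (G1) at scale $k$ lies in $V_\ell$, and (G2) joins it to all of $V_k\cap Q(z,2k)$. So \eqref{eq:chain} follows by downward induction. Taking $k=R_z$ and noting that $V_\ell\subset V_{R_z}$, we obtain (i) and (ii) with $V_\ell$ in place of $H$.

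It remains to see that $V_\ell=H$. Any other component meets $Q(z,1)$ for some $z\in T$, and by \eqref{eq:chain} its diameter is less than $R_z$. It therefore has at most $\nu_z\le w_z\le C_0m^{1/4}$ vertices, whereas $V_\ell$ has at least $\ell/r\gtrsim m^{1/2}$.
\end{proof}

The rest of the proof is deterministic, and we assume from now on that (i)--(iii) hold. The factor $R_z^{d+1}$ in the weights pays for the overlaps between boxes: every $u:H\to[0,\infty)$ satisfies
\begin{equation}\label{eq:overlap}
\sum_{z\in T}\frac1{R_z^{d+1}}\sum_{x\in H\cap Q(z,4R_z)}u(x)\ \le\ \sum_{x\in H}u(x)\sum_{z\in T}\frac{1}{\max(1,|x-z|/4)^{d+1}}\ \lesssim\ \sum_{x\in H}u(x).
\end{equation}
Let $\deg(H)$ be the sum of the degrees in $H$, and for each $x\in H$ fix a nearest site $z(x)\in T$.

\begin{lemma}\label{lem:volume}
We have $\deg(H)\asymp n$. Moreover, for all $z\in T$ and $A\subset T$,
\[
\pi(\{x:z(x)=z\})\lesssim\frac{w_z}{n}\qquad\text{and}\qquad\pi(\{x_z:z\in A\})\gtrsim\frac{|A|^2}{n^2}.
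\]
\end{lemma}

\begin{proof}
The vertices $x$ with $z(x)=z$ lie in $Q(z,4R_z)$, as do their neighbours, so their total degree is at most $\nu_z^2\le w_z$. Hence $\deg(H)\le\sum_zw_z\lesssim n$. Next, apply \eqref{eq:overlap} to the indicator of $\{x_z:z\in A\}$. Since $w_z\ge R_z^{d+1}$, Cauchy--Schwarz gives
\[
|\{x_z:z\in A\}|\gtrsim\sum_{z\in A}\frac1{w_z}\ge\frac{|A|^2}{\sum_{z\in T}w_z}\gtrsim\frac{|A|^2}{n}.
\]
The case $A=T$ shows that $\deg(H)\gtrsim n$. Dividing by $\deg(H)$ gives both bounds on $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sobolev}]
Let $\Delta_z$ be the maximum of $|f(x)-f(y)|$ over $x,y\in H\cap Q(z,2R_z)$. We first bound these oscillations. Put $u(x)=\sum_{y\sim x}(f(y)-Pf(x))^2$. Both walks have $\pi(x)P(x,y)\ge1/(2\deg(H))$ for adjacent $x$ and $y$, so \eqref{eq:D} gives $\sum_xu(x)\lesssim n\D(f)$. Any two neighbours $y,y'$ of $x$ satisfy
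\begin{equation}\label{eq:twostep}
(f(y)-f(y'))^2\le2u(x).
\end{equation}
Using (ii), join two vertices which attain $\Delta_z$ by a shortest even walk $y_0,\dots,y_{2j}$ inside $Q(z,4R_z)$. The vertices $y_1,y_3,\dots,y_{2j-1}$ are distinct, since otherwise we could cut out a closed walk of even length. In particular $j\le\nu_z$, and \eqref{eq:twostep} and Cauchy--Schwarz give
\[
\Delta_z^2\le2\nu_z\sum_{x\in H\cap Q(z,4R_z)}u(x).
\]
Divide by $w_z$ and average over $z$. By \eqref{eq:overlap} we obtain $\|\Delta/\sqrt w\|_2^2\lesssim\D(f)$. With $p$ and $q$ as in Lemma~\ref{lem:grid}, H\"older's inequality and (iii) now give
\[
\|\Delta\|_p\le\|\sqrt w\|_{4d}\,\|\Delta/\sqrt w\|_2\lesssim\sqrt{\D(f)}.
\]

Next we pass to the grid by setting $g(z)=f(x_z)$. If $z$ and $z'$ are neighbouring sites with $R_z\ge R_{z'}$, then $x_z$ and $x_{z'}$ both lie in $Q(z,2R_z)$, and so $|g(z)-g(z')|\le\Delta_z$. Therefore $\|\nabla g\|_p\le(2d+1)\|\Delta\|_p$. By the two parts of Lemma~\ref{lem:grid}, the function $F=|g-\bar g|+\Delta$ satisfies
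\[
\|F\|_q\lesssim m\|\Delta\|_p\lesssim N\sqrt{\D(f)}.
\]

Finally we return to $H$. Each $x\in H$ satisfies $|f(x)-\bar g|\le F(z(x))$. Since $\frac1{4d}+\frac\rho q=1$, Lemma~\ref{lem:volume} and H\"older's inequality give
\[
\|f-\bar g\|_{\rho,\pi}^\rho\lesssim\|wF^\rho\|_1\le\|w\|_{4d}\,\|F\|_q^\rho\lesssim\big(N\sqrt{\D(f)}\big)^\rho .
\]
As $f$ has mean zero, $|\bar g|\le\|f-\bar g\|_{\rho,\pi}$. Hence $\|f\|_{\rho,\pi}\le2\|f-\bar g\|_{\rho,\pi}$, and the proposition follows.
\end{proof}

\section{Bounds on the mixing and relaxation times}

\begin{proof}[Proof of Theorem~\ref{thm:mix} and Proposition~\ref{prop:rel}]
We begin with the upper bound on $\tmix$. Fix $x\in H$, and let $h_t=P^t(x,\cdot)/\pi(\cdot)-1$ and $a_t=\|h_t\|_{2,\pi}^2$. The function $h_t$ has mean zero and $\|h_t\|_{1,\pi}\le2$. By reversibility $h_{t+1}=Ph_t$, so $\D(h_t)=a_t-a_{t+1}$. H\"older's inequality gives
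\[
\|h_t\|_{2,\pi}\le\|h_t\|_{1,\pi}^{\frac1{4d}}\,\|h_t\|_{\rho,\pi}^{1-\frac1{4d}}.
\]
Combining this with Proposition~\ref{prop:sobolev}, and writing $\beta=\frac1{4d-1}$, we find a constant $C_1$ with
\[
a_t^{1+\beta}\le C_1N^2(a_t-a_{t+1})\qquad\text{for all }t\ge0.
\]
As long as $a_{t+1}>0$, the convexity of $a\mapsto a^{-\beta}$ gives
\[
a_{t+1}^{-\beta}-a_t^{-\beta}\ge\beta a_t^{-1-\beta}(a_t-a_{t+1})\ge\frac{\beta}{C_1N^2}.
\]
Summing, we get $a_t^\beta\le C_1N^2/(\beta t)$ for all $t\ge1$. The total variation distance at time $t$ equals $\frac12\|h_t\|_{1,\pi}\le\frac12\sqrt{a_t}$. Since $x$ was arbitrary, the chain is aperiodic and $\tmix\lesssim N^2$.

We turn to the lower bound on $\trel$. Let $f(x)=|x|$ be the distance from the origin on the torus. The sets $\{z\in T:|z|\le N/8\}$ and $\{z\in T:|z|\ge3N/8\}$ both have $\gtrsim n$ sites, and $|x_z-z|\le\sqrt N$. By Lemma~\ref{lem:volume}, the sets $\{f\le N/8+\sqrt N\}$ and $\{f\ge3N/8-\sqrt N\}$ both have $\pi$-measure $\gtrsim1$, so $\Var_\pi(f)\gtrsim N^2$. Along an edge $f$ changes by at most $r_{\max}$. The variational formula for the second largest eigenvalue $\lambda_2$ then gives
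\[
\trel\ge\frac1{1-\lambda_2}\ge\frac{\Var_\pi(f)}{\frac12\sum_{x,y}\pi(x)P(x,y)(f(x)-f(y))^2}\gtrsim N^2 .
\]

Every reversible, irreducible and aperiodic chain has $\tmix\ge(\trel-1)\log2$ \cite[Theorem~12.5]{LP}. Altogether $N^2\lesssim\trel\lesssim\tmix\lesssim N^2$, and $N^2=n^{2/d}$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:grid}}\label{app:grid}

\begin{proof}
This is the usual argument by dyadic averaging. For $1\le s\le m$ let $A_sg(z)$ be the average of $g$ over $z+\{0,\dots,s-1\}^d$. Jensen's inequality gives $\|A_sg\|_p\le\|g\|_p$ and $\|A_sg\|_\infty\le(m/s)^{d/p}\|g\|_p$. Since $\frac dp-\frac dq=\frac12$, it follows that
\[
\|A_sg\|_q\le\|A_sg\|_\infty^{1-p/q}\,\|A_sg\|_p^{p/q}\le\sqrt{m/s}\,\|g\|_p .
\]
The case $s=1$ is the first inequality of the lemma.

For the second, let $g_s(z)=2^{-d}\sum_{v\in\{0,s\}^d}g(z+v)$, so that $A_{2s}g=A_sg_s$. Each $v$ is a sum of at most $ds$ unit steps, so $\|g-g_s\|_p\le ds\|\nabla g\|_p$. We have $A_1g=g$ and $A_mg=\bar g$. Telescoping over $s=1,2,4,\dots,m/2$ therefore gives
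\[
\|g-\bar g\|_q\le\sum_s\|A_s(g-g_s)\|_q\le d\sum_s\sqrt{ms}\,\|\nabla g\|_p\le3dm\,\|\nabla g\|_p.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} S.~Andres, J.-D.~Deuschel and M.~Slowik. Invariance principle for the random conductance model in a degenerate ergodic environment. \emph{Ann. Probab.} 43 (2015), 1866--1891.

\bibitem{AD} S.~Armstrong and P.~Dario. Elliptic regularity and quantitative homogenization on percolation clusters. \emph{Comm. Pure Appl. Math.} 71 (2018), 1717--1849.

\bibitem{AV} S.~Armstrong and R.~Venkatraman. Quantitative homogenization and large-scale regularity of Poisson point clouds. arXiv:2309.12900, 2023.

\bibitem{BM} I.~Benjamini and E.~Mossel. On the mixing time of a simple random walk on the super critical percolation cluster. \emph{Probab. Theory Related Fields} 125 (2003), 408--420.

\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Nash inequalities for finite Markov chains. \emph{J. Theoret. Probab.} 9 (1996), 459--510.

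\bibitem{DRS} A.~Drewitz, B.~R\'ath and A.~Sapozhnikov. On chemical distances and shape theorems in percolation models with long-range correlations. \emph{J. Math. Phys.} 55 (2014), 083307.

\bibitem{HS} M.~H.~Haaland and A.~\v{S}arkovi\'c. Mixing time of the random walk on the giant component of the random geometric graph. arXiv:2512.21322, 2025.

\bibitem{KMM} M.~Kiwi, C.~Martinez and D.~Mitsche. Mixing time and isoperimetry in random geometric graphs. arXiv:2510.19951, 2025.

\bibitem{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. Second edition, American Mathematical Society, 2017.

\bibitem{MaRe} P.~Mathieu and E.~Remy. Isoperimetry and heat kernel decay on percolation clusters. \emph{Ann. Probab.} 32 (2004), 100--128.

\bibitem{MeRo} R.~Meester and R.~Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{MS} D.~Mitsche and C.~Scali. Mixing time and isoperimetry of long-range percolation in the diffusive regime. arXiv:2610.11808, 2026.

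\bibitem{Penrose} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.

\bibitem{PP} M.~D.~Penrose and A.~Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} 28 (1996), 29--52.

\bibitem{Pete} G.~Pete. A note on percolation on $\Z^d$: isoperimetric profile via exponential cluster repulsion. \emph{Electron. Commun. Probab.} 13 (2008), 377--392.

\end{thebibliography}

\end{document}
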